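# Rational Ahlfors functions of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong and Taniguchi asked which rational maps are the Ahlfors functions of their own lemniscate domains. The answer was known in degrees one and two. We give an explicit necessary and sufficient condition in every degree, and show that it is equivalent to finitely many polynomial sign conditions with integer coefficients. We prove that positivity of the residues is sufficient exactly for collinear pole sets, and we answer a question of Fortier Bourque and Younsi in the negative. Finally, in each degree $n\ge5$, every nonzero complex number occurs as a residue, and $n-5$ of the residues can be given arbitrary arguments.

## 1. Introduction

Unless stated otherwise, $n\ge2$ and
$$R(z)=\sum_{j=1}^n\frac{a_j}{z-p_j},\qquad a_j\ne0,\quad p_j\text{ distinct}.\tag{1}$$
Let $\rho=\rho(R)$ be the largest modulus of a critical value of $R$. We call $R$ *good* if $\rho<1$, and write $\mathcal R_n\subset\mathbb R^{4n}$ for the set of good parameters $(a,p)$. For good $R$, the set $X=\{|R|<1\}$ is an $n$-connected domain containing $\infty$.

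The *Ahlfors function* of $X$ is the unique holomorphic $f:X\to\mathbb D$ with $f(\infty)=0$ that maximizes $\operatorname{Re}f'(\infty)$, where $f'(\infty)=\lim zf(z)$. The maximum $\gamma(R)$ is the analytic capacity of $\{|R|\ge1\}$. If $f=R$, then $R$ is a *rational Ahlfors function*. Jeong and Taniguchi [JT, Problem 1.5] asked which $(a,p)$ have this property.

### Previous results

To my knowledge, the best results are those of Fortier Bourque and Younsi [FY1, FY2], surveyed in [Y].

- In degree two, a good map is Ahlfors if and only if its residues are positive.
- The same holds in any degree when all poles and residues are real. The good maps $az^{n-1}/(z^n-1)$ with $a>0$ are also Ahlfors.
- The rational Ahlfors functions form a closed topological submanifold of $\mathcal R_n$.
- For $n\ge3$, positivity of the residues is neither sufficient nor necessary.

The last result rests on one numerical computation. Non-necessity is deduced from it by contradiction, with no information on which poles or residues occur. Question 3.5 of [FY1] asks whether a good map with positive residues and $R(\bar z)=\overline{R(z)}$ must be Ahlfors. The numerical evidence there suggested that it must, at least in degree three.

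### New results

Our first theorem says that positivity is the exact criterion in every degree, once each residue is multiplied by an explicit correction factor.

Put $t_{jk}=a_k/(p_j-p_k)$ for $j\ne k$. Define power series $y_j(u)=u+\cdots$ recursively by
$$y_j=u\Big(1-u\sum_{k\ne j}\frac{t_{jk}}{1-t_{kj}y_j}\Big)^{-1}.$$
Define coefficients $\beta^j_m$ and $c^{jk}_{ml}$ by
$$\log y_j'(u)=\sum_{m\ge1}\beta^j_mu^m,\qquad
\sum_{m,l\ge0}c^{jk}_{ml}u^mv^l=\begin{cases}-\log\big(1-t_{kj}y_j(u)-t_{jk}y_k(v)\big),&j\ne k,\\[4pt]-\log\dfrac{y_j(u)-y_j(v)}{u-v},&j=k.\end{cases}$$
These are homogeneous polynomials in $t$ over $\mathbb Q$, of degrees $m$ and $m+l$ respectively. Set
$$P_{j,d}=\sum_{N\ge1}\ \sum_{\substack{l_1+\dots+l_N=d\\ l_i\ge1}}\ \sum_{k_1,\dots,k_N=1}^n l_1\cdots l_N\;c^{jk_1}_{0l_1}\,\overline{c^{k_1k_2}_{l_1l_2}}\,c^{k_2k_3}_{l_2l_3}\cdots\beta^{k_N}_{l_N}.$$
Each product has $N$ factors $c$ followed by one factor $\beta$, and every second one of these $N+1$ factors is conjugated. Thus $P_{j,d}\in\mathbb Q[t,\bar t]$ is bihomogeneous of bidegree $(d,d)$. For example,
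$$P_{j,1}=2\sum_{k\ne j}t_{jk}(\bar b_k-\bar b_j),\qquad b_k=\sum_{l\ne k}t_{kl}.\tag{2}$$

**Theorem A (the criterion).** *We have $|P_{j,d}|\le80\,n\,d^3\rho^{2d}$, so $\Lambda_j=\sum_{d\ge1}P_{j,d}$ converges for every good $R$. A good map $R$ is a rational Ahlfors function if and only if*
$$a_je^{\Lambda_j}>0\qquad(j=1,\dots,n).$$

Although these equations involve infinite series, their solution set has a finite description.

**Theorem B (algebraicity).** *The function $\gamma:\mathcal R_n\to\mathbb R$ is real analytic and semialgebraic over $\mathbb Q$. Hence, for each $n$, whether (1) is a rational Ahlfors function is decided by the signs of finitely many integer polynomials in the real and imaginary parts of the $a_j$ and $p_j$. Also, $\gamma(R)$ is an algebraic number whenever the $a_j$ and $p_j$ are.*

Next we determine the pole sets for which positivity fails. No numerical computation is used.

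**Theorem C (fixed poles).** *Fix distinct points $p_1,\dots,p_n$.*

*(a) There is $\varepsilon>0$ such that, for each $r\in(0,\varepsilon)^n$, exactly one rational Ahlfors function has these poles and $|a_j|=r_j$. Its residues are $r_je^{i\theta_j(r)}$, where $\theta$ is real analytic and*
$$\theta_j(r)=-2\operatorname{Im}\sum_{k\ne j}\sum_{l\ne k}\frac{r_kr_l}{(p_j-p_k)\overline{(p_k-p_l)}}+O(|r|^4).$$

*(b) If the poles are collinear, then $\theta\equiv0$ and (as in [FY1]) every good map with these poles and positive residues is Ahlfors.*

*(c) If the poles are not collinear, then almost every good choice of positive residues gives a map that is not Ahlfors. Moreover, for almost every $r$ the function in (a) has a non-real residue.*

*(d) Question 3.5 of [FY1] has a negative answer in every degree $n\ge3$. For instance, if $0<\epsilon\le1/2000$, then*
$$\epsilon\Big(\frac1{z-1}+\frac1{z-i}+\frac1{z+i}\Big)$$
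*is good but not Ahlfors.*

Finally, residues can be very far from positive.

**Theorem D (prescribed arguments).** *Let $n\ge3$ and $\theta_2=0$. Suppose that each of $\theta_3,\dots,\theta_n\in\mathbb R/2\pi\mathbb Z$ is at distance less than $\pi/2$ from some earlier $\theta_k$. Then some rational Ahlfors function of degree $n$ has $\arg a_k=\theta_k$ for $3\le k\le n$. In particular:*

*(a) Every $a\ne0$ with $|\arg a|<(n-2)\pi/2$ is a residue of a rational Ahlfors function of degree $n$. For $n\ge5$ this covers all nonzero complex numbers, including the negative ones.*

*(b) For $n\ge6$, the arguments of $n-5$ residues can be prescribed arbitrarily.*

The proof of Theorem B does not exhibit the polynomials. I do not know whether the sectors in Theorem D(a) are optimal for $n=3,4$.

## 2. Background

Let $K_j$ be the component of $\{|R|\ge1\}$ containing $p_j$. Boundary curves are oriented counterclockwise, and $\mathbb T=\partial\mathbb D$. We use the following known facts.

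**(F1)** [FY1, Lemma 2.1 and §7.1]. The map $R$ is good if and only if $\{|R|\ge1\}$ has at least $n$ components. In that case $X$ is bounded by $n$ disjoint analytic Jordan curves. The set $\mathcal R_n$ is open and connected.

**(F2)** (Ahlfors, Garabedian; see [G, Chapter I, §4]). The Ahlfors function $f$ of such a domain is holomorphic on $\overline X$, has $n$ zeros, and maps each boundary curve homeomorphically onto $\mathbb T$. There is $H_0$, holomorphic on $\overline X$ with $H_0(\infty)=0$, such that $-ife^{H_0}dz>0$ along $\partial X$. Moreover, $f'(\infty)$ is the minimum of $\frac1{2\pi}\int_{\partial X}|h|^2|dz|$ over all $h$ holomorphic on $\overline X$ with $h(\infty)=1$.

**(F3)** For good $R$, the Ahlfors function of $X$ factors uniquely as $R^\sharp\circ\Phi$, where $R^\sharp$ is a rational Ahlfors function of degree $n$ and $\Phi(z)=z+O(1/z)$ maps $X$ conformally onto $\{|R^\sharp|<1\}$ ([JT]; [FY1, Corollary 2.3]). Label the poles of $R^\sharp$ so that $\Phi$ preserves the labels of boundary curves. Then $R\mapsto R^\sharp$ is continuous on $\mathcal R_n$. Indeed, it is the composite of Koebe's circle-domain uniformization and the Ahlfors section, which are continuous by [FY2, §§3–4] and [FY1, Theorem 7.4].

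## 3. Proof of Theorem A

We construct the only possible candidate for $H_0$ as a Faber series. Faber series and Grunsky inequalities for non-overlapping maps are known tools; see [RSS]. We derive what we need. By homogeneity we may assume throughout that $R$ is good.

### Faber functions

The recursion for $y_j$ says that $g_j=p_j+a_jy_j$ satisfies $R(g_j(u))=1/u$. So the $g_j$ are holomorphic and univalent on $|u|<1/\rho$, have disjoint images, and satisfy $g_j(\overline{\mathbb D})=K_j$. For $j\ne k$,
$$1-t_{kj}y_j(u)-t_{jk}y_k(v)=\frac{g_j(u)-g_k(v)}{p_j-p_k}.$$
Hence all the generating series of §1 converge for $|u|,|v|<1/\rho$.

Define $F_{kl}$ by
$$-\log\frac{z-g_k(v)}{z-p_k}=\sum_{l\ge1}F_{kl}(z)\frac{v^l}{l}.\tag{3}$$
It is a polynomial of exact degree $l$ in $1/(z-p_k)$, with no constant term. Substituting $z=g_j(u)$ gives
$$F_{kl}(g_j(u))=\delta_{jk}u^{-l}+l\sum_{m\ge0}c^{jk}_{ml}u^m.\tag{4}$$

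### Estimates

On the $\ell^2$ space indexed by $(k,l)$, with $1\le k\le n$ and $l\ge1$, put
$$C=\big(\sqrt{ml}\,c^{jk}_{ml}\big),\qquad\lambda=\big(\sqrt l\,\beta^k_l\big),\qquad e_j=\big(\sqrt l\,c^{jk}_{0l}\big),\qquad M_q=\operatorname{diag}(q^l).$$
For finitely supported $\xi=(\sqrt l\,x_{kl})$, Green's formula and (4) give
$$0\le\frac1\pi\iint_X\Big|\sum x_{kl}F_{kl}'\Big|^2=\|\xi\|^2-\|C\xi\|^2.$$
Thus $\|C\|\le1$. Replacing $R$ by $sR$, where $0<s<1/\rho$, replaces $C$ by $M_sCM_s$ and $\lambda$ by $M_s\lambda$. Letting $s\to1/\rho$ yields $\|C\|\le\rho^2$.

Let $F$ be univalent on $\mathbb D$. Each of the following is at most $4/(1-|u|)$:

- $|F''/F'|$;
- $|F'/F|$, if $F$ omits $0$;
- $|F'/F-1/u|$, if $F(0)=0$.

These follow from Koebe's estimates and Grunsky's bound $|\log(uF'/F)|\le\log\frac{1+|u|}{1-|u|}$; see [D, Chapters 2–3]. Apply them to $F(u)=g_k(u/\rho)-p_j$. Since $\sum m|h_m|^2\le\sup_{\mathbb D}|h'|^2$ for $h=\sum h_mu^m$, we obtain
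$$\|\lambda\|,\ \|e_j\|\le\frac{4\sqrt n\,\rho}{1-\rho}.$$

Consequently the series
$$e_j^TM_q\bar\lambda+e_j^TM_q\bar CM_q\lambda+e_j^TM_q\bar CM_qCM_q\bar\lambda+\cdots\tag{5}$$
converges uniformly for $|q|\le1$, and its modulus is at most $16n\rho^2(1-\rho)^{-3}(1+\rho)^{-1}$. Here bars denote entrywise conjugation. The coefficient of $q^d$ in (5) is $P_{j,d}$. Cauchy's estimate for the map $(\sigma/\rho)R$, with $0<\sigma<1$, gives
$$|P_{j,d}|\le\frac{16n\,\rho^{2d}}{\sigma^{2d-2}(1-\sigma)^3(1+\sigma)}.$$
For $d=1$ let $\sigma\to0$. For $d\ge2$ take $\sigma=1-1/d$ and use $16e^2/(3/2)<80$. This proves the stated bound.

Taking $q=1$ in (5), we get $\Lambda_j=e_j^T\xi$, where $\xi=(I-\bar CC)^{-1}(\bar\lambda+\bar C\lambda)$ solves $\bar\xi=\lambda+C\xi$. With $\xi=(\sqrt l\,x_{kl})$, this reads
$$\overline{x_{jm}}=\beta^j_m+\sum_{k,l}l\,c^{jk}_{ml}x_{kl},\qquad\Lambda_j=\sum_{k,l}l\,c^{jk}_{0l}x_{kl}.\tag{6}$$
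Since $C,\lambda,e_j$ are locally bounded with holomorphic entries, they depend holomorphically on $(a,p)$ in norm. So $\Lambda_j$ is real analytic on $\mathcal R_n$.

### The criterion

Fix $1<s_1<s_2<s<1/\rho$. The equation $\bar\xi=\lambda+C\xi$ and the scaling rule give $x_{kl}=O(s^{-l})$. Cauchy's estimate in (3) gives $F_{kl}=O(s_2^l)$ uniformly on $\{|R|\le s_1\}$. Hence
$$H=\sum_{k,l}x_{kl}F_{kl}$$
is holomorphic on $\overline X$, with $H(\infty)=0$. By (4) and (6), for $|u|=1$,
$$H(g_j(u))+\log y_j'(u)=\Lambda_j+2\operatorname{Re}\sum_lx_{jl}u^{-l}.$$
Therefore, along $z=g_j(e^{i\varphi})$,
$$-iRe^H\,dz=a_je^{\Lambda_j}\cdot(\text{a positive function})\,d\varphi.\tag{7}$$

Suppose all $a_je^{\Lambda_j}$ are positive. Then the Ahlfors function $f$ satisfies
$$f'(\infty)=\frac1{2\pi i}\int_{\partial X}fe^Hdz\le\frac1{2\pi}\int_{\partial X}|e^H||dz|=\frac1{2\pi i}\int_{\partial X}Re^Hdz=R'(\infty).$$
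By uniqueness, $R=f$.

Conversely, suppose $R=f$. Comparing (7) with (F2) shows that $\operatorname{Im}(H-H_0)$ is constant on each boundary curve. If $H-H_0$ were nonconstant, it would map $X$ onto a bounded open set whose boundary lies in finitely many horizontal lines. This is impossible. Both functions vanish at $\infty$, so $H=H_0$, and (7) gives $a_je^{\Lambda_j}>0$. ∎

## 4. Proof of Theorem B

We use the classical link between the Szegő kernel and theta characteristics [H, F], which also underlies the recent work [S]. Bell [B] studied algebraicity of kernel functions on a fixed domain. Here the issue is dependence on the domain.

**Step 1: $\gamma$ is real analytic.** Define $J:\ell^2\to L^2(\mathbb T,d\varphi/2\pi)^n$ by $(Jx)_j=\sum x_{kl}F_{kl}\circ g_j$. Locally on $\mathcal R_n$ we have $c^{jk}_{ml}=O(s^{-m-l})$ for some $s>1$. So (4) shows that $J$ is bounded, depends holomorphically on $(a,p)$, and satisfies $\|Jx\|\ge\|x\|$.

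Put $\eta=(|g_j'|^{1/2})_j$, and let $L$ be $J$ followed by multiplication by $\eta$. By (F2) and Runge's theorem,
$$\gamma=\inf_x\|\eta+Lx\|^2=\|\eta\|^2-\big\langle(L^*L)^{-1}L^*\eta,\,L^*\eta\big\rangle.$$
The right side is real analytic in $(a,p)$.

**Step 2: pointwise algebraicity.** Fix a good $R$ with $\sum a_j\ne0$. Let $\mathbb K\subset\mathbb C$ be the algebraic closure of the field generated by its $4n$ real coordinates. We claim that $\gamma(R)\in\mathbb K$.

Let $\Sigma$ be the Schottky double of $X$. Write $x\mapsto x'$ for its antiholomorphic involution and $o$ for the point $\infty\in X$. By reflection, $R$ and $f$ extend to meromorphic functions $w$ and $f$ of degree $n$ on $\Sigma$. The branch values of $w$ are the points $v$ and $1/\bar v$, where $v$ is a critical value of $R$. They form a finite set $B\subset\mathbb K\cup\{\infty\}$.

The differential $\omega=-ife^{H_0}dz$ also extends by reflection. If $D$ is the divisor of the finite zeros of $f$ in $X$, then
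$$\operatorname{div}f=D+o-D'-o',\qquad\operatorname{div}\omega=D+D'-o-o'.$$
So $2(D-o')=\operatorname{div}(f\omega)$ and $2(D'-o)=\operatorname{div}(\omega/f)$ are canonical divisors.

Suppose $h$ is meromorphic with $\operatorname{div}h\ge o'-D$, and put $h^*(x)=\overline{h(x')}$. Then $hh^*\omega$ is holomorphic, so $\int_{\partial X}|h|^2\omega=0$, and $h=0$. Thus $h^0(D-o')=0$, whence $h^0(D)=1$. Likewise $h^0(D')=1$.

Now consider all tuples $(\Sigma,w,o,o',D,D')$, with no real structure assumed, such that:

1. $\Sigma$ is a smooth connected projective curve, and $w:\Sigma\to\mathbb P^1$ has degree $n$ and is unbranched outside $B$;
2. $o$ is a simple zero and $o'$ is a simple pole of $w$;
3. $D,D'$ are effective divisors avoiding $o,o'$, with $h^0(D)=h^0(D')=1$;
4. $2(D-o')$ and $2(D'-o)$ are canonical, and $D+o-D'-o'=\operatorname{div}f$ for some $f$.

There are finitely many such tuples up to isomorphism. Indeed, there are finitely many monodromy representations, hence finitely many $(\Sigma,w,o,o')$. The canonical class has finitely many square roots. By condition 3, $D$ and $D'$ are determined by their classes.

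Each tuple has the invariant
$$\iota=\frac{(f/w)(o)}{(f/w)(o')},$$
which does not depend on the scaling of $f$. A field automorphism of $\mathbb C$ fixing $\mathbb K$ sends a tuple to another such tuple, and sends $\iota$ to the invariant of the new tuple. So $\iota$ has a finite orbit under $\operatorname{Aut}(\mathbb C/\mathbb K)$, which forces $\iota\in\mathbb K$.

For our original tuple, reflection gives $\iota=|(f/w)(o)|^2=\gamma(R)^2/|\sum a_j|^2$. This proves the claim.

**Step 3: uniformity.** Every $x\in\mathcal R_n$ satisfies $Q(x,\gamma(x))=0$ for some nonzero integer polynomial $Q$ in $4n+1$ variables. This follows from Step 2, and is trivial when $\sum a_j=0$. There are countably many $Q$, so by Baire's theorem one of them works on a nonempty open set. By Step 1 and connectedness, it works on all of $\mathcal R_n$.

By the Tarski–Seidenberg theorem, $\mathcal R_n$ is semialgebraic over $\mathbb Q$. Take a cylindrical algebraic decomposition over $\mathbb Q$ adapted to $\mathcal R_n$ and $Q$ [BPR, Chapter 5]. Above each open cell in $\mathcal R_n$, the zero set of $Q$ is a finite disjoint union of graphs of continuous semialgebraic functions. By continuity, $\gamma$ is one of them.

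The open cells are dense in $\mathcal R_n$. So the graph of $\gamma$ is the closure in $\mathcal R_n\times\mathbb R$ of finitely many of these graphs, and it is semialgebraic over $\mathbb Q$. In particular, $\gamma$ takes algebraic values at algebraic points. Finally, $R$ is Ahlfors exactly when it is good and $\gamma(R)=\operatorname{Re}\sum a_j$. ∎

## 5. Proof of Theorem C

Let $\tau=\max|t_{jk}|$. The disc $|z-p_j|<|a_j|/(2\tau)$ has radius at most $\frac12|p_j-p_k|$ for every $k\ne j$. So these $n$ discs are disjoint, and $|R|\le2n\tau$ on their boundaries. By (F1), $R/s$ is good for every $s>2n\tau$. Hence
$$\rho\le2n\tau.\tag{8}$$
By (8) and Theorem A, for fixed poles $\Lambda=(\Lambda_j)$ is a convergent power series in $(a,\bar a)$ near $a=0$, with no terms of degree less than two.

**(a)** For small $r$, every map with residues $r_je^{i\theta_j}$ is good. By Theorem A, it is Ahlfors exactly when
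$$\theta_j\equiv-\operatorname{Im}\Lambda_j(r_1e^{i\theta_1},\dots,r_ne^{i\theta_n})\pmod{2\pi}\quad\text{for all }j.$$
For small $r$, the right side defines a periodic contraction of $\mathbb R^n$. So there is exactly one solution modulo $2\pi$. It is $O(|r|^2)$, and it is analytic by the implicit function theorem. The expansion follows from (2). Note that $\theta(r)=0$ if and only if $\operatorname{Im}\Lambda(r)=0$.

**(b)** If the poles are collinear and the residues positive, all $t_{jk}$ lie on one line through $0$. By bihomogeneity, each $P_{j,d}$ is real. Apply Theorem A.

**(c)** The set of good positive residue vectors is open. It is connected, because it is stable under scaling down and contains a small cube $(0,\varepsilon)^n$. By analyticity, it therefore suffices to show that some power series $\operatorname{Im}\Lambda_j(r)$ is not identically zero.

Let $j,k,l$ be distinct. By (2), the coefficient of $r_kr_l$ in $\operatorname{Im}\Lambda_j$ is
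$$\frac{2\operatorname{Im}\big(\overline{(p_j-p_k)}(p_k-p_l)\big)}{|p_k-p_l|^2}\left(\frac1{|p_j-p_k|^2}-\frac1{|p_j-p_l|^2}\right).\tag{9}$$
Suppose all these coefficients vanish. Then every triple of poles is collinear or equilateral, and some triple is equilateral. A fourth pole would lie off at least two side lines of that triangle. It would then be the reflection of the opposite vertex in each of those two lines, which is impossible.

So only the equilateral triangle with $n=3$ remains. By bihomogeneity and relabelling, we may take $p=(0,1,e^{i\pi/3})$. We evaluate the series at $a=(r,\epsilon,0)$.

Since $t_{13}=t_{23}=0$, the system (6) decouples. The $x_{1l}$ and $x_{2l}$ are those of the map $r/z+\epsilon/(z-1)$; let $H$ be the function of §3 for that map. Also $y_3=u/(1-b_3u)$, so $c^{33}_{0l}=-b_3^l/l$ and $x_{3l}=2\bar b_3^{\,l}/l$. For $k=1,2$ we have $l\,c^{3k}_{0l}=F_{kl}(p_3)$. Hence
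$$\operatorname{Im}\Lambda_3=\operatorname{Im}H(p_3).$$

We compute $H$ modulo $\epsilon^2$. The recursion gives
$$y_1=u-\frac{\epsilon u^2}{1-ru}+O(\epsilon^2),\qquad y_2=\frac u{1-ru}+O(\epsilon).$$
By (3),
$$F_{1m}=(r/z)^m+O(\epsilon),\qquad F_{2m}=\frac{\epsilon mr^{m-1}}{z-1}+O(\epsilon^2).$$
By (6), $x_{1m}=O(\epsilon)$ and $x_{2m}=2r^m/m+O(\epsilon)$. With $\kappa=2r/(1-r^2)$, it follows that $\sum x_{2m}F_{2m}=\epsilon\kappa/(z-1)+O(\epsilon^2)$. Substituting $z=g_1(u)$ and using (4) and (6) again,
$$x_{1m}=-\epsilon\big((m+1)r^{m-1}+\kappa r^m\big)+O(\epsilon^2).$$
Therefore
$$H(z)=\epsilon\left(\frac{2(r+r^3)}{z(z-1)}-\frac{3r^3}{z^2}+O(r^5)\right)+O(\epsilon^2).$$
At $z=e^{i\pi/3}$ we have $z(z-1)=-1$. So the coefficient of $r^3\epsilon$ in $\operatorname{Im}\Lambda_3$ is $3\sqrt3/2\ne0$.

**(d)** For the displayed map, (8) gives $\rho^2\le18\epsilon^2<1$. At the pole $p_j=i$, formula (9) gives $\operatorname{Im}P_{j,1}=-\epsilon^2/2$, since the other terms of (2) are real. By Theorem A,
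$$\sum_{d\ge2}|P_{j,d}|\le240\cdot9\,(18\epsilon^2)^2<7\cdot10^5\epsilon^4<\epsilon^2/4.$$
Thus $-\epsilon^2<\operatorname{Im}\Lambda_j<0$, and the map is not Ahlfors.

For $n>3$, add real poles with positive residues so small that $\operatorname{Im}P_{j,1}$ stays nonzero. Then scale all residues down until the map is good and this term dominates. ∎

## 6. Proof of Theorem D

We introduce a class $\mathcal B_n$ of maps on the boundary of $\mathcal R_n$. We show that their residue arguments are limits of those of rational Ahlfors functions. Then we build members of $\mathcal B_n$ one pole at a time.

### The boundary class

Let $\mathcal N_n$ be the set of maps (1) with $R(z)=1/z+O(z^{-3})$ and with $2n-2$ distinct critical values $v_i=R(c_i)$. It is a complex manifold of dimension $2n-2$, and the $v_i$ are local coordinates. Indeed, a tangent vector has the form $\dot R=N/\prod(z-p_j)^2$ with $\deg N\le2n-3$, and $\dot v_i=\dot R(c_i)$. So $\dot R=0$ if all $\dot v_i$ vanish.

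Suppose all $v_i$ lie on $\mathbb T$. Let $G=G_R$ be the branch of $R^{-1}$ with $G(0)=\infty$. It is meromorphic on the simply connected domain
$$\Omega=\mathbb C\setminus\bigcup_iv_i[1,\infty),$$
and its restriction to $\mathbb D$ extends continuously to $\overline{\mathbb D}$. Define
$$\mathcal B_n=\{R\in\mathcal N_n:\ |v_i|=1\text{ and }G(v_i)=c_i\text{ for all }i\}.$$
We also put $\mathcal B_1=\mathcal N_1=\{1/z\}$.

The condition $G(v_i)=c_i$ is stable when the critical values move slightly along $\mathbb T$. To see this, let $S$ be such a perturbation of $R$. For $w$ near $v_i$, exactly two roots of $S(z)=w$ lie near $c_i$, and the others stay away. We have $G_S\to G$ locally uniformly in $\mathbb D$. So, by connectedness, $G_S(w)$ is one of these two roots for all $w\in\overline{\mathbb D}$ near $v_i$. At the perturbed critical value, both roots equal the perturbed critical point.

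Hence $\mathcal B_n$ is a real analytic manifold with local coordinates $\arg v_i$.

**Lemma 1.** *Let $R\in\mathcal B_n$ with $n\ge2$, and let $R_\nu$ be good maps whose parameters converge to those of $R$. Then $\arg a_j(R_\nu^\sharp)\to\arg a_j(R)$ for each $j$.*

*Proof.* Order the $v_i$ cyclically, and let $I_i\subset\mathbb T$ be the open arc from $v_i$ to $v_{i+1}$. Over $|w|>1$, the $n$ branches of $R^{-1}$ are labelled by the poles. Across $I_i$, the branch $G$ continues into one of them, with label $\ell(i)$. Since $G(v_i)$ is a simple critical point, $\ell(i-1)\ne\ell(i)$, and the monodromy around $v_i$ is the transposition of these two labels.

Let $G_\nu$ be the branch of $R_\nu^{-1}$ with $G_\nu(0)=\infty$. On each compact subset of $\Omega$ it is defined for large $\nu$ and converges to $G$. It sends a given compact subarc of $I_i$ into $\partial K_{\ell(i)}(R_\nu)$ for large $\nu$. Let $f_\nu=R_\nu^\sharp\circ\Phi_\nu$ be the Ahlfors function of $\{|R_\nu|<1\}$, and put $h_\nu=f_\nu\circ G_\nu$.

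*Convergence in the disc.* We have $h_\nu(0)=0$ and $h_\nu'(0)=\gamma(R_\nu)/R_\nu'(\infty)$. Also $\gamma(R_\nu)\ge|R_\nu'(\infty)|$ and $R_\nu'(\infty)\to1$. By Montel's theorem and the Schwarz lemma, $h_\nu(w)\to w$ locally uniformly in $\mathbb D$.

*Convergence across the arcs.* Fix $w_0\in I_i$. Let $\mu_\nu$ be the harmonic measure of $\partial K_{\ell(i)}(R_\nu)$ in $\{|R_\nu|<1\}$. The function $-\log|f_\nu|$ is the sum of the Green functions with poles at the zeros of $f_\nu$. Its flux through each boundary curve is $2\pi$, by (F2). Hence
$$\sum_{f_\nu(z)=0}\mu_\nu(z)=1.$$

Choose a Jordan domain $W_0\subset\mathbb D$ that contains $0$, has closure in $\Omega$, and agrees with $\mathbb D$ near $w_0$. Let $\mu$ be the harmonic measure in $W_0$ of a small arc of $\mathbb T$ around $w_0$. The maximum principle gives $\mu_\nu\circ G_\nu\ge\mu$. So any zero $w\ne0$ of $h_\nu$ in $W_0$ satisfies $\mu(w)\le1-\mu(0)$.

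Therefore $h_\nu$ has no zeros in a fixed one-sided neighbourhood of $w_0$. There the functions $-\log|h_\nu|$ are positive and harmonic, vanish on $\mathbb T$, and converge at interior points. By the boundary Harnack inequality they are uniformly bounded near $w_0$. After Schwarz reflection, $h_\nu(w)\to w$ uniformly in a full neighbourhood of $w_0$.

*Critical values and monodromy.* Let $\Delta_i$ be small open discs around the $v_i$, with disjoint closures, and let $W=\overline{\mathbb D}\setminus\bigcup\Delta_i$. For large $\nu$, the map $h_\nu$ has an inverse on $W$ that is close to the identity and preserves $\mathbb T$ and $\mathbb D$. Thus $\Phi_\nu\circ G_\nu\circ h_\nu^{-1}$ is a continuous branch of $(R_\nu^\sharp)^{-1}$ on $W$. It sends $0$ to $\infty$, and it sends $I_i\cap W$ into the boundary curve labelled $\ell(i)$.

So a lift of the arc $\partial\Delta_i\cap\overline{\mathbb D}$ joins the components of $\{|R_\nu^\sharp|\ge1\}$ labelled $\ell(i-1)$ and $\ell(i)$. A lift of the remaining arc of $\partial\Delta_i$ stays in one component. Hence $\partial\Delta_i$ has a lift that is not closed, and $R_\nu^\sharp$ has a critical value in $\overline{\Delta_i}$.

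There are only $2n-2$ critical points, counted with multiplicity. So each $\overline{\Delta_i}$ accounts for exactly one, and its monodromy is the transposition of $\ell(i-1)$ and $\ell(i)$. As the discs are arbitrarily small, the critical values of $R_\nu^\sharp$ converge to the $v_i$.

*Conclusion.* Choose $T_\nu\in\mathcal N_n$ with $T_\nu\to R$ and with the same critical values as $R_\nu^\sharp$. These two maps have the same labelled monodromy. So $R_\nu^\sharp=T_\nu\circ m_\nu$ for a Möbius map $m_\nu$ that respects the labels of the poles.

Consider a ray from $w=\infty$ to $w=0$ through $I_1\cap W$. For both maps, its lift starting at the pole labelled $\ell(1)$ ends at $z=\infty$. Hence $m_\nu$ is affine. It multiplies all residues by one constant. That constant is positive, because both residue sums are positive. The lemma follows. ∎

### Adding a pole

For $R\in\mathcal B_n$ and $e^{is}$ not a critical value, put
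$$\vartheta_R(s)=\arg\Big(-\frac{R^2}{R'}\Big)\big(G(e^{is})\big)\in\mathbb R/2\pi\mathbb Z.$$
Let $U(R)=\{\vartheta_R(s):\vartheta_R'(s)\ne0\}$.

**Lemma 2.** *Let $R\in\mathcal B_n$ with $n\ge1$, and suppose $e^{is_0}$ is not a critical value. For $S\in\mathcal B_n$ near $R$, $s$ near $s_0$ and small $\delta>0$, there is a real analytic family $T=T_{S,s,\delta}\in\mathcal B_{n+1}$ with the following properties.*

*(i) The vector $(\arg a_j(T))_{j=1}^{n+1}$ extends real analytically across $\delta=0$, where it equals $(\arg a_1(S),\dots,\arg a_n(S),\vartheta_S(s))$.*

*(ii) Suppose $\alpha\in U(R)$, or $\alpha$ is at distance less than $\pi/2$ from $\vartheta_R(s_0)$. Then $\alpha\in U(T)$ whenever $(S,s,\delta)$ is close enough to $(R,s_0,0)$.*

*Proof.* Put $z_0=G(e^{is_0})$. For $V\in\mathcal N_n$ near $R$, $p$ near $z_0$ and small $\epsilon\in\mathbb C$, let
$$T(z)=V(z)+\frac a{z-p},\qquad a=-\epsilon^2\frac{V(p)^2}{V'(p)}.$$
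In the coordinate $\zeta$ given by $z=p+i\epsilon\zeta V(p)/V'(p)$,
$$T=V(p)\big(1+i\epsilon(\zeta+\zeta^{-1}+\epsilon E)\big),\tag{10}$$
where $E$ is holomorphic in $(\zeta,V,p,\epsilon)$ for $|\zeta|<2$.

So $T$ has two critical points near $\zeta=\pm1$, with critical values $V(p)(1\pm2i\epsilon+O(\epsilon^2))$. Its other critical values are $v_i(V)+O(\epsilon^2)$. These $2n$ values are holomorphic in $(V,p,\epsilon)$. Their Jacobian at $(R,z_0,0)$ is block triangular, and it is invertible because $R(z_0)R'(z_0)\ne0$.

We may therefore prescribe the critical values to be $v_i(S)$ and $e^{is\pm2i\delta}$. Then $(V,p,\epsilon)$ is real analytic in $(S,s,\delta)$ and equals $(S,G_S(e^{is}),0)$ at $\delta=0$. Moreover,
$$\epsilon=\delta+O(\delta^2),\qquad V(p)=e^{is}+O(\delta^2).\tag{11}$$
An affine change of $z$, tending to the identity, puts $T$ in $\mathcal N_{n+1}$. It divides the residues and $T^2/T'$ by $1+a$, so we can ignore it in the limits below. Since $a/\delta^2$ extends analytically to $\delta=0$ with value $-S(p)^2/S'(p)$, statement (i) follows.

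As $(S,s,\delta)\to(R,s_0,0)$, the roots of $T=w$ converge, uniformly in $w$, to the roots of $R=w$ together with $z_0$. Thus exactly two roots lie near $c_i$ when $w$ is near $v_i$, and exactly two lie near $z_0$ when $w$ is near $e^{is_0}$. Also $G_T\to G$ locally uniformly in $\mathbb D$. As in the stability argument above, $G_T(w)$ is one of the two roots in each case. At each critical value of $T$, the two roots coincide with the critical point. Hence $T\in\mathcal B_{n+1}$.

For (ii), put $w=e^{is+2i\delta\cos\varphi}$, with $\varphi$ in a compact subinterval of $(0,\pi)$. By (10) and (11), the $\zeta$-coordinates of the two roots near $z_0$ converge to $e^{\pm i\varphi}$, together with their derivatives in $\varphi$. The branch $G_T$ follows one of these roots. Along it,
$$-\frac{T^2}{T'}\longrightarrow-\frac{R(z_0)^2}{R'(z_0)}\cdot\frac1{1-e^{\mp2i\varphi}}$$
in $C^1$. The argument of the limit is $\vartheta_R(s_0)\mp(\pi/2-\varphi)$. For either sign, as $\varphi$ runs through $(0,\pi)$, it crosses transversally every value at distance less than $\pi/2$ from $\vartheta_R(s_0)$. Each such crossing persists for $T$.

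In the remaining case, $\alpha=\vartheta_R(s_1)$ with $\vartheta_R'(s_1)\ne0$ and $e^{is_1}\ne e^{is_0}$. Near $s_1$ we have $\vartheta_T\to\vartheta_R$ in $C^1$, so this crossing persists too. ∎

### End of the proof

We construct $R_k\in\mathcal B_k$ for $k=2,\dots,n$ such that:

1. the map $\Theta_k=(\arg a_j)_{3\le j\le k}$ on $\mathcal B_k$ is a submersion at $R_k$, with value $(\theta_3,\dots,\theta_k)$;
2. $U(R_k)$ contains each of $\theta_3,\dots,\theta_n$ that is at distance less than $\pi/2$ from one of $\theta_2,\dots,\theta_k$.

For $k=2$, apply Lemma 2 to $1/z$, for which $\vartheta\equiv0$.

Suppose $R_k$ is given and $k<n$. By the hypothesis of the theorem and property 2, there is $s_0$ with $\vartheta_{R_k}(s_0)=\theta_{k+1}$ and $\vartheta_{R_k}'(s_0)\ne0$. Then
$$(S,s)\mapsto(\Theta_k(S),\vartheta_S(s))$$
is a submersion at $(R_k,s_0)$, with value $(\theta_3,\dots,\theta_{k+1})$. By Lemma 2(i) and the implicit function theorem, for small $\delta>0$ there is $(S,s)$ such that $R_{k+1}=T_{S,s,\delta}$ has property 1. We can take $(S,s)\to(R_k,s_0)$ as $\delta\to0$. Lemma 2(ii), applied to finitely many angles, then gives property 2 for small $\delta$.

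Choose a compact ball $Y\subset\mathcal B_n$ of dimension $n-2$ that $\Theta_n$ maps homeomorphically onto a small ball centred at $(\theta_3,\dots,\theta_n)$. For $S\in Y$ and $0<\sigma<1$, the map $\sigma S$ is good. By (F3), the maps
$$S\mapsto\big(\arg a_j((\sigma S)^\sharp)\big)_{3\le j\le n}$$
are continuous on $Y$. By Lemma 1 and compactness, they converge uniformly to $\Theta_n$ as $\sigma\to1$. By Brouwer's fixed point theorem, they take the value $(\theta_3,\dots,\theta_n)$ when $\sigma$ is close to $1$. The corresponding $(\sigma S)^\sharp$ is the required rational Ahlfors function.

For (a), take $\theta_k=\frac{k-2}{n-2}\arg a$. Then adjust the modulus by passing to $R(z/c)$ with $c>0$, which is again Ahlfors and has residues $ca_j$.

For (b), take $(\theta_3,\theta_4,\theta_5)=(2\pi/5,4\pi/5,6\pi/5)$. Every angle is within $2\pi/5$ of one of $\theta_2,\dots,\theta_5$, so $\theta_6,\dots,\theta_n$ may be arbitrary. ∎
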